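\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathAlphabet{\mathcal}{OMS}{cmsy}{m}{n}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Relative Version}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sliced approximation and the space of Bing spines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every family of spines of a PL manifold $M$ of dimension $\geq 3$ can be approximated by Bing spines varying by regular homotopy, and we find the only obstruction to doing this relatively. Apart from cores of interval bundles, the Bing spines of $M$ form a classifying space for the concordance group of $\de M$. In particular they are all regularly homotopic.
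\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact connected PL manifold of dimension $n\geq 3$ whose boundary $N$ is nonempty, and all maps are PL. A \emph{spine} is a polyhedron in $\inte M$, of dimension less than $n$, to which $M$ collapses. A \emph{family of spines} over a compact polyhedron $P$ is a compact polyhedron $S\subset P\times M$ all of whose slices $S_p$ are spines.

\subsection*{Families of Bing spines}
Freedman and Nguyen-Phan \cite{FN} call a spine a \emph{Bing spine} if the collapse immerses $\de M$, as happens for Bing's house in the $3$-ball. Like them, we record the collapse by a PL mapping cylinder structure. Put $X=N\times[0,1]$ and $T=N\times 0$. A \emph{Bing collar} is a surjective, locally injective map $F\colon X\to M$ which is injective on $\inte X$ and has $F(y,1)=y$. Its Bing spine is $F(T)$. The immersion $F|_T$ bounds an immersion of codimension zero, so it is locally flat.

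A PL family $F\colon P\times X\to M$ of Bing collars is \emph{regular} if $(p,a)\mapsto(p,F_p(a))$ is locally injective. A \emph{family of Bing spines} is a family $S$ which, over each simplex of some triangulation of $P$, has the form $S_p=F_p(T)$ with $F$ regular. For $P=[0,1]$ this is the \emph{regular homotopy}, or \emph{sliced concordance}, of \cite{FN}, with the understanding that the mapping cylinder structure is carried along.

A Bing spine is \emph{rigid} if it is a manifold, and \emph{flexible} otherwise. Rigid ones exist exactly when $M$ is an interval bundle over a closed manifold. Cutting $P\times M$ open along a family of Bing spines $S$ gives a bundle $\xi(S)$ over $P$ with fiber $X$ (Lemma \ref{unique}). Its structure group is the PL concordance group $C(N)$, the simplicial group of homeomorphisms of $X$ which are the identity on $N\times1$.

The main theorem of \cite{FN} approximates one spine by a Bing spine. Our main result does this for an arbitrary family, slice by slice. We fix metrics on $M$ and $P$.

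\begin{thm}[Sliced Approximation Theorem]\label{main}
Let $S$ be a family of spines of $M$ over $P$, and let $\epsilon>0$. There is a family $S'$ of flexible Bing spines over $P$, within Hausdorff distance $\epsilon$ of $S$ in $P\times M$, such that each $S_p$ lies in the $\epsilon$-neighborhood of $S'_p$. If $p\mapsto S_p$ is Hausdorff continuous, we can have $d_{\mathrm{Haus}}(S_p,S'_p)<\epsilon$ for every $p$.
\end{thm}

\begin{thm*}
Suppose that $S$ is already a family of flexible Bing spines over a compact subpolyhedron $Q\subset P$. Then $S'$ can be chosen equal to $S$ over $Q$ if and only if the $C(N)$-bundle $\xi(S|_Q)$ extends over $P$. In that case $S'$ can moreover be joined to $S$ by a family of spines over $P\times[0,1]$ which is stationary over $Q$ and within Hausdorff distance $\epsilon$ of $S\times[0,1]$.
\end{thm*}

\noindent\textbf{The $h$-principle} of \cite{FN} concerns concordances, whose slices need not be spines at all. That paper ends by asking for even a partial analogue for the sliced spaces $\mathcal B_S(M)\subset\mathcal S_S(M)$ of Bing spines and of all spines. We determine when this inclusion is a homotopy equivalence; see Section \ref{hprinciple}.

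\begin{thm}[rough statement]\label{type}
The space $\mathcal S_S(M)$ is contractible, and so is the space of flexible Bing collars. The flexible Bing spines form one component of $\mathcal B_S(M)$, which has the homotopy type of $BC(\de M)$.
\end{thm}

Special spines are Bing spines, so existence goes back to Casler \cite{Casler} for $n=3$ and Matveev \cite{Mat73} in general. Explicit Bing houses in all dimensions are built in \cite{FN2}. For one parameter, the closest earlier result is the theorem of Matveev and Piergallini \cite{Mat88,Pier} that special spines of a $3$-manifold are connected by local moves. Regular homotopies between certain Bing spines of $B^3$, $S^1\times B^2$ and $S^2\times I$ are given in \cite{FN}. Our proofs use none of these results, only basic PL topology \cite{RS}.

The role of the Bing ruffs of \cite{FN} is played here by a local model which we call a \emph{seed}. It is a small Bing house on the boundary of the \emph{source} $X$, so it can be inserted into a whole family at once by composition. It is assembled from a version of Matveev's arches \cite{MatBook}; see \cite{Martelli} for the drilling of spines in higher dimensions. We also borrow power diagrams from convex geometry \cite{Aur}, and the device of letting the parameter depend on the point, familiar from fragmentation arguments such as \cite[Appendix B]{MW}.

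\subsection*{Rigidity and flexibility}
It is shown in \cite{FN} that the core of an interval bundle remains embedded under regular homotopy. By Theorem \ref{type} every other Bing spine lies in a single regular homotopy class. With more parameters a new obstruction appears, coming from pseudoisotopy theory. It vanishes for most $3$-manifolds, but not for $S^1\times B^{n-1}$ with $n$ large (Section \ref{examples}).

\section{Proof of Theorem \ref{main}}

The main step is to extend a regular family $F$ of flexible Bing collars from the boundary of a ball $D$ over $D$. We first extend $F$ without asking for local injectivity. Then we restore local injectivity by cutting a layer along $T$ into convex chambers, each of which is embedded, and reconnecting the chambers through doors. Over $\de D$ this changes $F$ only by seeds. Next we show that a flexible family can grow these seeds by a regular homotopy. The Hausdorff estimates are arranged at the end.

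We write $[x]_r=\max(-r,\min(x,r))$, applied coordinatewise if $x$ is a vector.

\subsection*{Fillings}
A map $g\colon X'\to Y$ of compact $n$-manifolds is a \emph{packing} if it is finite-to-one and injective on $\inte X'$. By invariance of domain, each point of $\inte X'$ is then the only preimage of its image. A \emph{filling} is a surjective packing. A filling, or a family of fillings, is \emph{regular} if $(p,a)\mapsto(p,g_p(a))$ is locally injective. Equivalently, there is a positive lower bound for the distance between distinct points in a fiber of any $g_p$. So regular families can be composed, and can be glued over a finite closed cover of the parameter space. We write $\sim$ for homotopy through a regular family. A homotopy of $g$ is \emph{supported over} $U$ if it is stationary off $g^{-1}(U)$ and always maps $g^{-1}(U)$ into $U$.

A \emph{blister} is an $n$-ball $B\subset X'$ which meets $\de X'$ in an $(n-1)$-ball, its \emph{base}. The closure of the rest of $\de B$ is its \emph{lid}. A \emph{sheet} of a regular filling at a point $x$ is the embedded image of a small neighborhood of a preimage of $x$. A point $a\in\de X'$ is a \emph{triple point} if $g(a)$ lies in $\inte Y$ and has at least three preimages.

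All packings $X\to M$ are required to satisfy $F(y,1)=y$. They then map $T$ into $\inte M$ and identify only points of $T$. A \emph{self-filling} is a filling $\gamma\colon X\to X$ which is the identity near $N\times1$. It satisfies $\gamma(T)\supset T$. A family of self-fillings is \emph{supported in} a blister $B$ based on $T$ if it is the identity outside a smaller blister in $B$ which misses the lid of $B$. Self-fillings supported in disjoint blisters commute.

\begin{lemma}\label{triple}
Let $g$ be a regular family of fillings and $a$ a triple point of $g_{p_0}$. Every neighborhood of $a$ contains
\begin{enumerate}
\item[(i)] a triple point of $g_p$, for every $p$ close enough to $p_0$;
\item[(ii)] a triple point of $g_{p_0}$ at whose image the sheets are the products of $\R^{n-2}$ with three or more sectors tiling the plane.
\end{enumerate}
A Bing collar is flexible if and only if it has a triple point, and then it has one on every component of $T$. Flexibility is preserved by regular homotopy.
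\end{lemma}

\begin{proof}
Let $a=a_1,\dots,a_d$ be the preimages of $x=g_{p_0}(a)$. Choose disjoint blister neighborhoods $X_i$ of the $a_i$, embedded by $g_p$ for $p$ near $p_0$. Let $E\subset\de X'$ be a small open ball about $a$. For $p$ near $p_0$ the sheets $g_p(X_i)$ cover a neighborhood of $g_p(E)$. Hence $E$ is covered by the relatively closed sets $E_j(p)=E\cap g_p^{-1}(g_p(X_j))$, $j\ge2$. Their overlaps consist of triple points. If the overlaps have dimension $\le n-3$, their complement is connected and dense, so $E=E_j(p)$ for some $j$.

If this happens for $p_0$, or for a sequence $p\to p_0$, then $E=E_j(p_0)$ for some $j$. By invariance of domain, the sheets $1$ and $j$ of $g_{p_0}$ then have the same boundary near $x$ and fill a neighborhood of $x$. This contradicts $d\geq3$, and proves (i). For (ii), make $g_{p_0}$ simplicial and take a triple point in the interior of an $(n-2)$-simplex.

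For a Bing collar $F$, (ii) shows that $F(T)$ is not a manifold if there is a triple point. Suppose a component $T_1$ of $T$ has none. The argument above, with $d=2$, shows that near each point of $F(T_1)$ the spine is the common boundary of two sheets. So $F(T_1)$ is open and closed in the connected set $F(T)$. Thus $F|_T$ double covers a manifold and $M$ is an interval bundle over it. Finally, having a triple point is an open condition on $p$ by (i), and a closed one by regularity.
\end{proof}

\begin{lemma}[Alexander trick]\label{cone}
Let $g,g'\colon X'\to Y$ be regular fillings and $U\subset\inte Y$ a ball. Suppose that $g^{-1}(U)=g'^{-1}(U)$ is a disjoint union of blisters $X_i$, each embedded by both maps, whose lids form the preimage of $\de U$ under both maps. If $g=g'$ outside these blisters, then $g\sim g'$ with support over $U$.
\end{lemma}

\begin{proof}
Identify $U$ and each $X_i$ with a simplex, the base of $X_i$ being a facet. Then $X_i\times[0,1]$ is a cone on $X_i\times\{0,1\}\cup\text{lid}\times[0,1]$, with vertex in the base at level $\frac12$. Likewise $U\times[0,1]$ is a cone on its boundary, with vertex at level $\frac12$. The maps $g$ and $g'$ embed the bases of the former cones so that they tile $\de(U\times[0,1])$. Extend conically. The result preserves levels and embeds each $X_i\times[0,1]$, and the images tile $U\times[0,1]$.
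\end{proof}

The next lemma is a standard kind of isotopy extension, in the form that we need.

\begin{lemma}\label{move}
Let $\Omega$ be a cube, $w_0\in\Omega$, $Z$ a manifold without boundary, and $\phi\colon\Omega\times Z\to\R$ a function with compact zero set. Suppose that near each zero there are coordinates $(y,z)$ on $Z$ in which $\phi$ is strictly decreasing in $z$. Then there is a family of homeomorphisms $\theta_w$ of $Z$, with $\theta_{w_0}=\id$, carrying $\{\phi_{w_0}\le0\}$ to $\{\phi_w\le0\}$. It can be taken to fix a given compact set near which the set $\{\phi_w\le 0\}$ is independent of $w$.
\end{lemma}

\begin{proof}
Bundles over a cube are trivial, so it suffices to treat $w$ near an arbitrary $w_0$. Choose boxes in such coordinates, given by $|z|\le1$ over a ball, with $\phi_{w_0}$ positive on the bottom and negative on the top. Choose functions $\chi_1,\dots,\chi_k\ge0$, each supported inside a box, whose sum is positive on the zero set of $\phi_{w_0}$. Put
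\[
\phi^j_w=\phi_{w_0}+[\phi_w-\phi_{w_0}]_{\eta(\chi_1+\dots+\chi_j)}.
\]
For small $\eta$ this is, in each box, the median of three functions strictly decreasing in $z$. We have $\phi^0_w=\phi_{w_0}$, and $\phi_w^k$ has the same sign as $\phi_w$ for $w$ near $w_0$. The sets $\{\phi^{j-1}_w\le0\}$ and $\{\phi^j_w\le0\}$ differ only inside the $j$th box, where they have the form $z\ge u(w,y)$ and $z\geq u'(w,y)$ with $u'-u$ small. The homeomorphism $z\mapsto z+[u'-u]_{(1-|z|)/2}$ takes one to the other. Compose these. For the last claim use small boxes, so that $u=u'$ in those which meet the compact set.
\end{proof}

The lemma applies to convex polytopes $\{\max_i(\ell_i(x)-c_i(w))\le0\}$ with nonempty interior, where the $\ell_i$ are fixed nonzero linear functions. Take the $z$-axis to point towards an interior point.

\subsection*{Building doors and seeds in all dimensions $\mathbf{n\geq3}$}
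Cutting $X'$ along a bicollared proper $(n-1)$-disk gives a regular filling of $X'$. Composing $g$ with it will be called \emph{cutting $g$}. Two disjoint disks which cobound a ball are ambient isotopic, so cutting along them gives regularly homotopic fillings. We call this \emph{sliding the cut}. Here and in the next two lemmas, different sources are identified by homeomorphisms supported near the region which is modified.

Let $g\colon X'\to Y$ be a regular filling. An \emph{arch from $a$ to $a'$} is an arc $\alpha\subset\inte Y$ with endpoints $g(a)$ and $g(a')$ whose preimage lies in $\de X'$ and has the following form. It consists of two disjoint arcs, each mapped homeomorphically to $\alpha$, and finitely many isolated points, among them $a$ and $a'$. Thus $\alpha$ runs in the wall between two sheets and ends on other sheets.

Let $U'$ be a thin derived neighborhood of $\alpha$, in a triangulation for which $g$ is simplicial. Its preimage is a disjoint union of embedded blisters. To \emph{drill} $\alpha$, remove these blisters from $X'$ and glue in the \emph{tube} $U'$ along the lids at $a$ and $a'$. These two disks are the \emph{ends} of the tube. The result is a regular filling of $Y$ whose source is $X'$ with a $1$-handle attached.

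\begin{lemma}\label{arch}
Drilling an arch and then cutting along one end of the tube gives a filling regularly homotopic to $g$, with support over a small neighborhood of the arch.
\end{lemma}

\begin{proof}
Let $U$ be a derived neighborhood slightly larger than $U'$. Before the operation, the source over $U$ consists of embedded blisters. Afterwards each has been reduced to a collar of its lid, and one of them has had the ball $U'$ attached along a disk. These are again embedded blisters with the same lids, so Lemma \ref{cone} applies.
\end{proof}

Suppose that in a chart $(x_1,\dots,x_{n-1},z)$ a filling has just the two sheets $z\ge0$ and $z\le0$. Cut off from the upper sheet first the blister $V_1$ and then the blister $V_2$, where $V_1$ and $V_2$ are the halves $x_1\le0$ and $x_1\ge0$ of $[-1,1]^{n-1}\times[0,1]$. Call what remains of the upper sheet the \emph{outer piece}. In the $(x_1,x_2,z)$-space consider the disjoint arcs
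\[
\alpha_0=0\times0\times[0,1],\qquad
\alpha_1=[0,1]\times\tfrac12\times0,\qquad
\alpha_2=[-1,0]\times(-\tfrac12)\times0 .
\]
The arc $\alpha_0$ lies between $V_1$ and $V_2$ and is an arch from the outer piece to the lower sheet. The arc $\alpha_1$ lies between $V_2$ and the lower sheet and is an arch from the outer piece to $V_1$. Similarly $\alpha_2$ is an arch from the outer piece to $V_2$. Drill all three. We call this operation \emph{inserting a door}. Its effect on the source is to join the two original sheets by a $1$-handle.

Now start with $\id_X$, cut off a blister $V_0$ based on $T$, and insert a door in its lid, with $V_0$ as the lower sheet. The source is the outer piece with three balls attached by one tube each. Identify it with $X$ by a homeomorphism which is the identity outside a blister containing the construction. The resulting regular self-filling is a \emph{seed}. It has triple points, where $V_0$, $V_1$ and the outer piece meet.

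\begin{lemma}\label{seed}
\begin{enumerate}
\item[(a)] Let $a\in T$ be a triple point of a regular filling $g\colon X\to Y$, let $U$ be a neighborhood of $g(a)$, and let $b$ be a seed on the component of $T$ containing $a$. After conjugation by an ambient isotopy, $b$ is supported in a blister in $g^{-1}(U)$, and $g\sim g\circ b$ with support over $U$.
\item[(b)] Any two nonempty products of seeds on one component of $T$ are regularly homotopic. If all the seeds are supported in a blister $B$, the homotopy can be too.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $a$ is as in Lemma \ref{triple}(ii) and that $U$ is a small cone neighborhood. Let $X_1$ be the blister of $g^{-1}(U)$ containing $a$. There are at least three sectors, so some wall between two of them meets $g(X_1)$ only in the axis $\R^{n-2}$. This wall is a half-space of dimension at least $2$. It contains disjoint arcs $e_0,e_1,e_2\subset\inte U$ which meet the axis exactly in their endpoints. Each $e_j$ is an arch from a point $a_j\in X_1$ to a point $a'_j\in X_1$.

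Let $A$ be the closure of $X\setminus V_0$. The arcs $\alpha_j$ meet $\de A$ in two disjoint arcs and a point, which do not separate. So there is an isotopy of $A$, fixed near their tubes and supported in the blister of $b$, which carries a point of the base of $V_1$ in $\de A$, and one of $V_2$, into $T\setminus V_0$. Moving $V_1$ and $V_2$ by this isotopy gives $b\sim b^+$. Here $b^+$ is built by cutting and drilling just as $b$ is, but each of $V_0,V_1,V_2$ contains an open subset of $T$. Conjugate by an ambient isotopy so that $b$ and $b^+$ are supported in $X_1$, each $a'_j$ lies in this open subset of $V_j$, and the $a_j$ lie outside the support.

Let $h$ be $g$ with $V_0,V_1,V_2$ cut off. It has six disjoint arches $g(\alpha_j)$ and $e_j$, both leading from the outer piece to $V_j$. Write $h_\alpha$, $h_e$ and $h_{\alpha e}$ for the results of drilling the first three, the last three, and all six. Thus $h_\alpha=g\circ b^+$. By Lemma \ref{arch}, $h_\alpha$ is regularly homotopic to $h_{\alpha e}$ cut at the ends of the $e_j$-tubes on the $V_j$. Slide each cut across the ball $V_j$ to the end of the $\alpha_j$-tube. By Lemma \ref{arch} again, $h_\alpha\sim h_e$.

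We can also obtain $h_e$ from $g$ by first drilling the $e_j$ and then cutting along the lids of $V_0,V_1,V_2$ in turn. Slide the last cut across $V_2$ to the end of the $e_2$-tube. Lemma \ref{arch} then removes that cut together with that tube. Do the same for $V_1$, and then for $V_0$. This gives $h_e\sim g$. Altogether the identifications of sources amount to a homeomorphism of $X$ supported in the blisters $g^{-1}(U)$. By coning, it is isotopic to the identity with the same support.

(b) Let $b$ and $c$ be seeds on the same component. Part (a) with $g=b$ gives $b\sim b\circ c$. Hence a product of seeds is regularly homotopic to its first factor. After an isotopy $b$ and $c$ are supported in disjoint blisters, and then $b\sim b\circ c=c\circ b\sim c$. All of this can be done inside $B$.
\end{proof}

\subsection*{Extending a family without local injectivity}
In what follows $D$ is a simplex. It may be a point, in which case $\de D=\varnothing$.

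\begin{proposition}\label{weak}
Every family of fillings $X\to M$ over $\de D$ extends over $D$. The same holds for families of self-fillings supported in a blister $B$.
\end{proposition}

\begin{proof}
For self-fillings, take a smaller blister $B'$ containing the support. Regard $D\times B'$ as the cone on $\de D\times B'\cup D\times\text{lid}$ and extend conically, as in Lemma \ref{cone}.

A family $F$ of fillings $X\to M$ is first extended as a family of packings. Fix an embedded collar $N\times[0,1]\subset M$ with $\de M=N\times1$, and put $M_s=M\cup N\times[1,1+s]$. The formula $t\mapsto\min(t,\frac12(t+1-s))$ on the collar coordinate defines homeomorphisms $u_s\colon M_s\to M$ for $0\le s\le 1$. Extend $F_p$ by the identity on $N\times[1,2]$. Then $(y,t)\mapsto u_s(F_p(y,t+s))$ is a homotopy through packings from $F$ to a constant family. This gives the extension.

It remains to squeeze out the holes. The images of all the $F_p$, $p\in D$, contain a fixed neighborhood of $\de M$. Take a triangulation of $M$ with an $n$-simplex in that neighborhood. Order the $n$-simplices, starting with this one, so that each later one shares a facet with an earlier one. It suffices to prove the following. If $\sigma$ and $\sigma'$ share a facet $\tau$ and every $F_p(X)$ contains $\sigma'$, then the packings can be modified to have images $F_p(X)\cup\sigma$, with no change for those which are already onto.

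The polyhedron $\{(p,x):x\in F_p(T)\cap\sigma\}$ is a finite union of simplices. The slices of each simplex are parallel to one linear subspace of dimension less than $n$. Choose a direction outside these subspaces, pointing from an interior point of $\tau$ to the opposite vertex of $\sigma$. This gives coordinates
\[
\sigma=\{(y,z):y\in\tau,\ 0\le z\le H(y)\}
\]
in which each vertical segment meets each $F_p(T)$ in a finite set. Identify $\sigma'$ affinely with $\{-H(y)\le z\le0\}$.

For $z\geq0$ let $\mu(p,y,z)$ be the length of $\{z'\in[z,H(y)]:(y,z')\notin F_p(X)\}$. On the set of pairs $(p,x)$ with $x\notin F_p(T)$, the condition $x\in F_p(X)$ is locally constant, by invariance of domain. So $\mu$ is continuous by dominated convergence. It is PL because the endpoints of the gaps are affine on the cells of a subdivision. Put
\[
\Psi_p(y,z)=\begin{cases}(y,\ z+\mu(p,y,z)),&z\ge0,\\
(y,\ z+\max(0,z+\mu(p,y,0))),&z\le0.\end{cases}
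\]
This is the identity on $\de(\sigma\cup\sigma')$, and we extend it by the identity over $M$. On each vertical segment it is nondecreasing and onto, and its intervals of constancy meet $F_p(X)$ only in their endpoints and finitely many other points, all in $F_p(T)$. Hence $\Psi_p\circ F_p$ is a packing with image $F_p(X)\cup\sigma$. If $F_p$ is onto then $\Psi_p=\id$.
\end{proof}

\subsection*{Using doors to deal with non-immersed points}

\begin{proposition}\label{comb}
\begin{enumerate}
\item[(a)] Let $F$ be a regular family of Bing collars over $\de D$, and let $b$ be a product of seeds, one on each component of $T$. Then $F\circ b$ extends to a regular family of Bing collars over $D$.
\item[(b)] Let $F$ be a regular family of self-fillings over $\de D$, and let $b$ be a seed, both supported in a blister $B$. Then $F\circ b$ extends to a regular family over $D$ supported in $B$.
\end{enumerate}
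\end{proposition}

\begin{proof}
Extend $F$ over $D$ by Proposition \ref{weak}. In case (a) let $L=N$, with some triangulation. In case (b) let $L$ be a ball in the interior of the base of $B$, identified with a single simplex, so large that all points identified by any $F_p$ lie in a compact subset of $\inte L\times0$. Fix $\delta<\frac12$, so small in case (b) that $L\times[0,2\delta]$ lies in $B$ and misses its lid.

\emph{Step 1: chambers.} Let $\Delta$ be an $(n-1)$-simplex of $L$, placed in $\R^{n-1}$ with $0\in\inte\Delta$. Choose affine functions $h_1,\dots,h_k$ on $D\times\Delta$ such that $F_p(y,0)$ is affine on each set $\{\pm h_1\ge0,\dots,\pm h_k\ge0\}$. Since $F_p$ is finite-to-one, it is injective on each convex subset of $\Delta\times0$ on which no $h_j(p,\cdot)$ changes sign. Taking the maximum over all choices of signs, write
\begin{equation}\label{max}
\sum_j|h_j(p,y)|=\max_{v\in\Lambda}\big(\langle v,y\rangle-w_v(p)\big),
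\end{equation}
where $\Lambda\subset\R^{n-1}$ is finite and the $w_v$ are PL. After scaling the $h_j$ we have $\Lambda\subset\inte\Delta$. Put $w^0_v=\frac12|v|^2$, and let $\Omega\subset\R^\Lambda$ be a cube containing $w^0$ and all the $w(p)$.

For $w\in\Omega$ divide the frustum $\Phi=\{(y,r):1\le r\le R,\ y\in r\Delta\}$ into convex polytopes $C_v(w)$, $v\in\Lambda$. The polytope $C_v(w)$ consists of the points at which $v$ maximizes
\[
\langle v,y\rangle-\tfrac12(r-1)|v|^2-w_v .
\]
At the point $(Rv,R)$, the value for $v$ exceeds that for $v'$ by $\frac R2|v-v'|^2$ plus a bounded term. So for large $R$, $C_v(w)$ contains a neighborhood of $(Rv,R)$ in $\Phi$ which is independent of $w$. In particular no chamber ever degenerates, although its face at $r=1$ may. Also $C_v(w^0)=\{(y,r):y\in rc_v\}$, where the $c_v\subset\Delta$ are the Voronoi cells of $\Lambda$. Identify $\Phi$ with $\Delta\times[0,\delta]$ by a PL homeomorphism taking $(y,1)$ to $(y,0)$ and $C_v(w^0)$ to $c_v\times[0,\delta]$.

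The map $F_p$ is injective on $C_v(w(p))$. Indeed it identifies only points of $T$, and on the convex set $C_v(w(p))\cap T$ the function \eqref{max} is affine. So each of its convex summands $|h_j|$ is affine there, and no $h_j$ changes sign.

\emph{Step 2: doors.} Do this for every $\Delta$, and let $w$ now range over the product of the cubes. The chambers and the closure $A$ of $X\setminus L\times[0,\delta]$ tile $X$. Lemma \ref{move} parametrizes each $C_v(w)$ by $C_v(w^0)$, by the identity near the point $(Rv,R)$. This gives a regular family of fillings of $X$ by the disjoint union of $A$ and some balls. Near each point $(Rv,R)$ insert a small door, independent of $w$, with the chamber as the lower sheet. The source becomes a copy of $X$, by an identification to be fixed in Step 3. We obtain a regular family of self-fillings $G_w$.

The family $F_p\circ G_{w(p)}$, $p\in D$, is regular. This needs checking only at a point which $G_{w(p)}$ sends into $\inte L\times 0$. Such a point has a fixed neighborhood which, for every $p'$, is embedded by $G_{w(p')}$ into one chamber $C_v(w(p'))$, and $F_{p'}$ is injective on that chamber. Over $\de D$ the family $F$ is itself regular, so moving $w(p)$ to $w^0$ gives $F\circ G_{w(\cdot)}\sim F\circ G_{w^0}$ there. It remains to show that $G_{w^0}\sim b$.

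\emph{Step 3: separating the chambers.} The chambers of $G_{w^0}$ are prisms $c\times[0,\delta]$ over convex cells $c$ tiling $L$. Let $d\colon N\to\R$ be the distance to $\de c$ on each $c$, and zero outside $L$. For $-\delta\le s\le\delta$ put
\[
c^s=\{(y,t):y\in c,\ 0\le t\le\min(\delta,\lambda d(y)+s)\},
\]
where $\lambda$ is so large that $\lambda d>2\delta$ near the doors. These are convex polytopes, constant near the doors. They are the prisms when $s=\delta$, and are pairwise disjoint blisters when $s=-\delta$. The closure of the complement of their union is
\[
A^s=\{\max(-t,\ \min(d_0(y),\ \delta-t,\ \lambda d(y)+s-t))\le0\}.
\]
Here $d_0=1$ in case (a). In case (b), $d_0$ is positive in $\inte L$ and negative outside $L$, and near $\de L$ it is the least of the signed distances to the facets of $L$. Near its zeros, the function defining $A^s$ strictly decreases in the $t$-direction, or over $\de L$ in this direction tilted slightly out of $L$. So Lemma \ref{move} parametrizes $A^s$ as well as the $c^s$, keeping the doors fixed, and with support in $B$ in case (b).

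This is a regular homotopy from $G_{w^0}$ to a filling made of disjoint blisters with one door each. Identify its source with $X$ so that it is a product of seeds. Lemma \ref{seed}(b) gives $G_{w^0}\sim b$.
\end{proof}

\subsection*{Growing a seed over a whole family}
Lemma \ref{seed} grows a seed at a triple point, but a family need not have a continuous choice of triple points. We grow many seeds locally in the parameter, and use the spare ones to patch.

\begin{proposition}\label{grow}
Let $F$ be a regular family of flexible Bing collars over a compact polyhedron $P$, let $b$ be a product of seeds, and let $\epsilon>0$. There is a regular homotopy $H$ from $F$ to $F\circ b$ such that $F_p(T)$ lies in the $\epsilon$-neighborhood of $H_{p,s}(T)$ for all $p$ and $s$.
\end{proposition}

\begin{proof}
Composing with a self-filling can only enlarge the spine. So, by Lemma \ref{seed}(b) and iteration, it suffices to treat one seed $b_*$ of our choice on a given component $T_1$ of $T$. Embed $M$ in a Euclidean space and $P$ in $\R^l$, and use sup norms. Extend $F$ over a neighborhood of $P$ by a retraction.

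\emph{Step 1: making the family locally constant.} Let $\Sigma_p\subset M$ be the image of the set of triple points of $F_p$ on $T_1$. By Lemma \ref{triple} it is nonempty and has no isolated points. By Lemma \ref{triple}(i) and compactness, there is $\rho>0$ such that every $\Sigma_p$, $p\in P$, contains $17^l$ points more than $4\rho$ apart.

For small $\eta$ let $p_1,\dots,p_m$ be a maximal $\eta$-separated subset of $P$. At most $17^l$ of these points are within $8\eta$ of a given one. So we can choose $x_i\in\Sigma_{p_i}$, one after another, with $|x_i-x_j|>2\rho$ whenever $i\neq j$ and $|p_i-p_j|\le8\eta$. The functions
\[
r_i(p,x)=\max\Big(0,\ \min\big(3\eta,\ \tfrac{6\eta}{\rho}(\rho-|x-x_i|),\ 3(4\eta-|p-p_i|)\big)\Big)
\]
have disjoint supports. Put $\psi(p,x)=p-\sum_i[p-p_i]_{r_i(p,x)}$. This is $(12\eta/\rho)$-Lipschitz in $x$. Hence, for small $\eta$ and any $a\in X$, the map $q\mapsto\psi(p,F_q(a))$ is a contraction of the cube $|q-p|\le3\eta$. Its fixed point $q(p,a)$ is continuous with polyhedral graph, and so is PL. Define $F'_p(a)=F_{q(p,a)}(a)$. Then
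\[
(F'_p)^{-1}(x)=F_{\psi(p,x)}^{-1}(x).
\]
Every fiber of $F'$ is thus a fiber of $F$, so $F'$ is a regular family of Bing collars. Replacing $r_i$ by $\min(r_i,3\eta s)$ gives a regular homotopy $F\sim F'$ of size $O(\eta)$. For $|p-p_i|\le3\eta$, the fillings $F'_p$ and $F_{p_i}$ coincide over the ball $|x-x_i|\le\rho/2$.

\emph{Step 2: local seeds.} Move the $x_i$ slightly within $\Sigma_{p_i}$ so that the finite sets $F_{p_i}^{-1}(x_i)$ are disjoint. Take small neighborhoods $U_i$ of the $x_i$, inside the balls just mentioned, for which the sets $F_{p_i}^{-1}(U_i)$ are disjoint. Lemma \ref{seed} gives a seed $b_i$ on $T_1$, supported in $F_{p_i}^{-1}(U_i)$, and a homotopy $F_{p_i}\sim F_{p_i}\circ b_i^m$ supported over $U_i$.

Apply this homotopy to $F'_p$ for a time which is $1$ on $Q_i=\{p\in P:|p-p_i|\le2\eta\}$ and $0$ for $|p-p_i|\ge3\eta$. Doing so for all $i$ gives $F'\sim F''$. For $I\subset\{1,\dots,m\}$ let $F^I$ be the family obtained by omitting the homotopies with $i\in I$, and put $b_I=\prod_{i\in I}b_i$. Then $F^\varnothing=F''$, and
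\begin{equation}\label{omit}
F^J_p=F^I_p\circ b_{I\setminus J}^m\qquad\text{for } J\subset I\text{ and } p\in\textstyle\bigcap_{i\in I}Q_i .
\end{equation}

\emph{Step 3: patching.} Take a seed $b_*$ on $T_1$ whose blister is disjoint from those of the $b_i$. Since $\dim T_1\ge2$, we can join it to them by disjoint arcs in $T_1$. Regular neighborhoods of the resulting trees of blisters give blisters $B_I$, increasing with $I$, such that $B_I$ supports $b_*$ and $b_I$ and misses the blisters of the other $b_j$.

For $I\ne\varnothing$ let $\Delta^I$ be the simplex with vertex set $I$. By induction on $|I|$ we construct regular families of self-fillings $\Gamma_I$ over $\Delta^I\times[0,1]$ such that
\begin{enumerate}
\item[(i)] $\Gamma_I=b_I^m$ on $\Delta^I\times0$, and $\Gamma_I=b_I^m\circ b_*$ on $\Delta^I\times1$;
\item[(ii)] $\Gamma_I=b_{I\setminus J}^m\circ\Gamma_J$ on $\Delta^J\times[0,1]$, for $\varnothing\neq J\subsetneq I$;
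\item[(iii)] $\Gamma_I=\Gamma_I'\circ b_I^{m-|I|}$, with $\Gamma'_I$ regular and supported in $B_I$.
\end{enumerate}
Conditions (i) and (ii) prescribe $\Gamma_I$ consistently on the boundary of the ball $\Delta^I\times[0,1]$. Since $b_{I\setminus J}$ commutes with $\Gamma_J'$, the prescribed values on each face have the form $\gamma\circ b_I^{m-|I|+1}$, with $\gamma$ regular and supported in $B_I$. As $b_I$ is onto, $\gamma$ is unique, so it is a regular family on the whole boundary. By Proposition \ref{comb}(b), $\gamma\circ b_I$ extends over the ball. Take this extension for $\Gamma'_I$.

The interiors of the $Q_i$ cover $P$. Let $\nu$ be a PL partition of unity subordinate to them. Where $p\in\bigcap_{i\in I}Q_i$ and $\nu(p)\in\Delta^I$, consider
\[
F^I_p\circ\Gamma_I(\nu(p),s).
\]
By \eqref{omit} and (ii) these formulas agree on overlaps. By (i) they define a regular homotopy from $F''$ to $F''\circ b_*$. Thus $F\sim F''\sim F''\circ b_*\sim F\circ b_*$. Each stage is a self-filling followed by a map which is $\epsilon$-close to $F_p$, provided that $\eta$ and the $U_i$ are small. This gives the estimate.
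\end{proof}

\begin{proposition}\label{extend}
Every regular family of flexible Bing collars over $\de D$ extends to one over $D$.
\end{proposition}

\begin{proof}
The family is regularly homotopic to $F\circ b$ by Proposition \ref{grow}, and $F\circ b$ extends by Proposition \ref{comb}(a). The extension is flexible by Lemma \ref{triple}, since doors contain triple points.
\end{proof}

\subsection*{Approximating a given family}
We first justify the definition of $\xi(S)$.

\begin{lemma}\label{unique}
If two regular families of Bing collars $F,F'$ over $P$ have the same family of spines $S$, then $F'=F\circ\theta$ for a unique family $\theta$ of homeomorphisms of $X$ fixing $N\times1$.
\end{lemma}

\begin{proof}
Regard $F$ and $F'$ as maps into $P\times M$. Each takes $P\times(X\setminus T)$ homeomorphically onto the complement of $S$, so there $\theta=F^{-1}F'$. Let $z\in P\times T$. The points of $F^{-1}(F'(z))$ have disjoint compact polyhedral neighborhoods $E_i$ embedded by $F$. A small product neighborhood of $z$ remains connected when $P\times T$ is removed, so $\theta$ maps what remains into one $E_i$. Hence $(F|_{E_i})^{-1}F'$ extends $\theta$ near $z$. In the same way $\theta^{-1}$ extends.
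\end{proof}

These maps $\theta$ are the transition functions of $\xi(S)$.

\begin{lemma}\label{spines}
Every family of spines $S$ over $\de D$ extends over $D$.
\end{lemma}

\begin{proof}
Fix one Bing collar $F$. We deform $S$ to the constant family $F(T)$. Put $Z_p=F^{-1}(S_p)\subset X$. There are functions $0=u_0\le u_1\le\dots\le u_k<1$ on $\de D\times N$ such that each set $\{t:(y,t)\in Z_p\}$ is a union of points $u_i(p,y)$ and intervals between consecutive ones. To find them, triangulate $\bigcup_p p\times Z_p$, extend each simplex which projects injectively to $\de D\times N$ to the graph of a function, and arrange the values in increasing order.

For $0\le s\le1$ define
\[
\Psi_{p,s}(y,t)=\Big(y,\ \sum_i\min\big(s,\ \operatorname{length}([0,t]\cap[u_{i-1},u_i])\big)\Big).
\]
This is PL in all variables. It sends $[u_{i-1},u_i]$ onto $[u'_{i-1},u'_i]$, where $u_0'=0$ and $u'_i-u'_{i-1}=\min(s,u_i-u_{i-1})$. Fix $p$ and $s>0$. Then $u'_i=u'_{i-1}$ exactly where $u_i=u_{i-1}$. So over a fine triangulation of $N$, the two systems of graphs cut $X$ into isomorphic cell complexes. Hence $\Psi_{p,s}(Z_p)$ is the image of $Z_p$ under a homeomorphism of $X$ fixing $\de X$. This homeomorphism descends to $M$, so $S_{p,s}=F(\Psi_{p,s}(Z_p))$ is a spine. We have $S_{p,1}=S_p$ and $S_{p,0}\subset F(T)$. Enlarge each $S_{p,0}$ to $F(T)$.
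\end{proof}

\begin{lemma}\label{compress}
Let $S$ be a family of spines over $P$ and $O\subset P\times M$ an open neighborhood of $S$. There is a neighborhood $O'$ of $S$ with the following property. For every compact $K\subset\inte M$, some homeomorphism $h$ of $P\times M$ over $P$ fixes $O'\cup P\times\de M$ pointwise and carries $P\times K$ into $O$.
\end{lemma}

\begin{proof}
We find functions $\lambda_i\colon P\to[0,1]$ and regular neighborhoods $W_i\subset\inte M$ of spines, $1\leq i\le k$, such that
\begin{enumerate}
\item[(i)] $S_p\subset\inte W_i$ and $W_i\subset O_p$ for $p\in\supp\lambda_i$;
\item[(ii)] $W_i\subset\inte W_j$ if $i<j$ and the supports of $\lambda_i$ and $\lambda_j$ meet;
\item[(iii)] the interiors of the sets $\{\lambda_i=1\}$ cover a given compact subpolyhedron $R\subset P$.
\end{enumerate}
We use induction on $\dim R$, for all $O$ at once. Triangulate $R$ so finely that each top-dimensional simplex $\sigma$ has a compact neighborhood $P_\sigma$ in $P$ over which one $W_\sigma$ satisfies (i). Apply the inductive hypothesis to the lower skeleton, with $O$ replaced by
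\[
\{(p,x)\in O: x\in\inte W_\sigma\text{ whenever }p\in P_\sigma\}.
\]
What remains uncovered is a compact set in the interior of each $\sigma$. Choose functions $\lambda_\sigma$ equal to $1$ near these sets, with disjoint supports contained in the $P_\sigma$. Append the pairs $(\lambda_\sigma,W_\sigma)$ to the list.

Now take $R=P$. By the regular neighborhood theorem, $M\setminus\inte W_i$ is a collar. Put $K_1=K$. Choose an isotopy $h^i_s$ of $M$, fixed on $W_i\cup\de M$, which carries $K_i$ into a small neighborhood of $W_i$, and put $K_{i+1}=\bigcup_sh^i_s(K_i)$. The neighborhood is to be so small that it still lies in the sets $O_p$ of (i) and $W_j$ of (ii). Let $h_p=h^k_{\lambda_k(p)}\circ\dots\circ h^1_{\lambda_1(p)}$. For each $p$ some $\lambda_i(p)$ equals $1$. The $i$th factor then brings the image of $K$ into $O_p$, and the later factors do not move it. Take $O'=\{(p,x):x\in\inte W_i\text{ whenever }p\in\supp\lambda_i\}$.
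\end{proof}

We can now prove the Relative Version. Theorem \ref{main} is the case $Q=\varnothing$; its last sentence follows by uniform continuity, on starting with a smaller $\epsilon$. If $S'$ exists, then $\xi(S')$ extends $\xi(S|_Q)$. Conversely, suppose that the bundle extends. Triangulate $(P,Q)$. The bundle is trivial over each simplex, so Proposition \ref{extend} extends its map to $M$ from $Q$ over one simplex at a time. We get a family $S''$ of flexible Bing spines over $P$ equal to $S$ over $Q$.

Let $O$ be the $\epsilon$-neighborhood of $S$, and take $O'$ from Lemma \ref{compress}. Choose $\delta<\epsilon/2$ such that $O'_p$ contains the $2\delta$-neighborhood of $S_p$ for all $p$. For $p$ near $Q$, the slice $S_p$ lies in the $\delta$-neighborhood of $S''_p$, because $S$ is compact and $S''_p$ varies continuously. Cover the rest of $P$ by compact polyhedra $R_1,\dots,R_k$, each with a compact polyhedral neighborhood which misses $Q$ and over which the bundle is trivial.

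For a seed $b$, the set $b(T)$ contains infinitely many points of $\inte X$. So by conjugation we can find a product of seeds $b$ with $b(T)$ as dense in $X$ as we wish. For $j=1,\dots,k$ in turn, apply Proposition \ref{grow} near $R_j$, with such a $b$ and with error $\delta/2k$, and cut the homotopy off in the parameter. This makes the slices over $R_j$ $(\delta/2)$-dense in $M$. It leaves every old slice within $\delta/2k$ of the new one. After the $k$ steps, $S_p$ lies in the $2\delta$-neighborhood of $S''_p$ for every $p$.

Lemma \ref{spines}, applied simplex by simplex, joins $S$ to $S''$ by a family of spines $\widehat S$ over $P\times[0,1]$ which is stationary over $Q$. Attaching an arc by one end to a spine gives a spine. By doing this in finitely many slices over $(P\setminus Q)\times(0,1)$, we make $\widehat S$ contain an $\epsilon$-dense subset of $S\times[0,1]$.

Finally let $K$ be the projection of $\widehat S$ to $M$, and take $h$ from Lemma \ref{compress}. Then $S'=h(S'')$ is a family of flexible Bing spines contained in $O$ and equal to $S$ over $Q$. The points of $S''_p$ within $2\delta$ of $S_p$ have not moved, so $S_p$ lies in the $\epsilon$-neighborhood of $S'_p$. For the same reasons, the image of $\widehat S$ under $h\times\id$ is the required family joining $S$ to $S'$. \qed

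\section{Rigidity versus sliced $h$-principle}

We illustrate Theorem \ref{type}, and then state and prove its precise form.

\subsection{Examples}\label{examples}
If $M$ is not an interval bundle over a closed manifold, all its Bing spines are regularly homotopic. This applies to all Bing houses in $B^n$. In $S^2\times I$, any two Bing spines which are not embedded surfaces are regularly homotopic. This includes the examples $c_i$, $i\geq1$, of \cite{FN}.

Let $n=3$, and suppose that no component $\Sigma$ of $\de M$ is a sphere or a projective plane. Write $G$ for spaces of self-homotopy equivalences. The inclusion $PL(\Sigma)\to G(\Sigma)$ is a homotopy equivalence, by the classical theory of surface mapping classes and \cite{Scott}. Hatcher \cite{Hat76} proved the same, relative to the boundary, for sufficiently large $P^2$-irreducible $3$-manifolds, and so for $\Sigma\times I$. Compare the fibration
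\[
PL(\Sigma\times I\ \mathrm{rel}\ \de)\to C(\Sigma)\to PL(\Sigma)
\]
with its analogue for $G$, whose total space is contractible. We see that $C(\de M)$ is contractible. For these manifolds the Relative Version has no obstruction. In particular $\mathcal B_S(M)$ is contractible for handlebodies of positive genus and for knot exteriors in $S^3$.

Now let $M=S^1\times B^{n-1}$ with $n$ large. For a closed PL manifold $N$ of large dimension with $\pi_1N=\Z$ and $\pi_2N=0$, the group $\pi_0C(N)$ contains $Wh_1^+(\Z;\Z/2)$, an infinite direct sum of copies of $\Z/2$; see \cite{HW} and \cite[\S3]{Hat78}. So $\mathcal B_S(M)$ is connected and has infinite fundamental group. Thus the sliced analogue of \cite[Theorem 2]{FN} can fail even when there is no rigid spine.

\subsection{Sliced $h$-principle}\label{hprinciple}
In \cite{FN}, a $k$-simplex of $\mathcal S_S(M)$ is a spine of $\Delta^k\times M$ whose slices and restrictions to faces are also spines. The next lemma shows that these are exactly our families of spines over $\Delta^k$.

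\begin{lemma}\label{total}
If $S$ is a family of spines over $P$, then $P\times M$ collapses to $S$.
\end{lemma}

\begin{proof}
Triangulate so that $S$ is a subcomplex and the projection $\pi$ to $P$ is simplicial. It suffices to collapse $\tau\times M$ to $S|_\tau\cup\de\tau\times M$ for each simplex $\tau$ of $P$. Let $\tau^-$ be a smaller concentric copy of $\tau$, and let $p\in\tau^-$. The cells which lie over the faces of $\tau^-$ form a complex isomorphic to a product. So $\tau^-\times M$ collapses to $S|_{\tau^-}\cup\de\tau^-\times M$, by the product of $\tau^-$ with a collapse of $M$ to $S_p$.

The cells still to be removed are the $\sigma\cap\pi^{-1}(\operatorname{conv}(\kappa\cup\kappa^-))$. Here $\sigma\not\subset S$ is a simplex mapping onto $\tau$, and $\kappa,\kappa^-$ are corresponding proper faces of $\tau,\tau^-$. Collapse them from their faces over $\kappa^-$, in order of decreasing dimension.
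\end{proof}

The $k$-simplices of $\mathcal B_S(M)$ are the families of Bing spines over $\Delta^k$. By Lemma \ref{triple}, the flexible ones form a union of components $\mathcal B^{\mathrm{fl}}_S(M)$. Let $\mathcal F(M)$ be the simplicial set whose $k$-simplices are the regular families of flexible Bing collars over $\Delta^k$.

\setcounter{thm}{1}
\begin{thm}[precise statement]
Let $M$ be a compact connected PL manifold of dimension $n\ge3$ with $\de M\neq\varnothing$.
\begin{enumerate}
\item[(a)] $\mathcal S_S(M)$ and $\mathcal F(M)$ are contractible.
\item[(b)] The map $\mathcal F(M)\to\mathcal B_S^{\mathrm{fl}}(M)$, $F\mapsto F(T)$, is a universal principal $C(\de M)$-bundle. So $\mathcal B^{\mathrm{fl}}_S(M)$ is connected, and $\pi_k\mathcal B_S^{\mathrm{fl}}(M)\cong\pi_{k-1}C(\de M)$ for $k\geq1$.
\item[(c)] The inclusion $\mathcal B_S(M)\hookrightarrow\mathcal S_S(M)$ is a homotopy equivalence if and only if $C(\de M)$ is contractible and $M$ is not an interval bundle over a closed manifold.
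\end{enumerate}
\end{thm}

\begin{proof}
A simplicial map from $\de\Delta^k$ to either space in (a) is a family over $\de\Delta^k$. It extends over $\Delta^k$ by Lemma \ref{spines} or Proposition \ref{extend}. This holds for every $k\geq0$, so both are contractible Kan complexes.

The group $C(\de M)$ acts on $\mathcal F(M)$ by composition. By Lemma \ref{unique} the action is free, and its orbits are the fibers of the map in (b). That map is onto because $\xi(S)$ is trivial over a simplex. With (a), this proves (b).

By (a), the inclusion in (c) is a homotopy equivalence exactly when $\mathcal B_S(M)$ is contractible. By (b), this means that $C(\de M)$ is contractible and there are no rigid spines. Rigid spines exist exactly when $M$ is an interval bundle over a closed manifold, as we saw in the proof of Lemma \ref{triple}.
\end{proof}

Our approximations are measured in the Hausdorff distance, as in Theorem 1 and the precise form of Theorem 2 of \cite{FN}. We make no claim about the sup norm distance between the collapsing maps.

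\end{document}
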